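\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcl}{L^{\mathrm{cl}}}
\newcommand{\Lce}{L^{\mathrm{ce}}}
\newcommand{\dH}{d_{\mathrm H}}

\title{Sharp Asymptotic Theory of $k$-Means Clustering\\ in Separable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaffe proved that $(k,p)$-means clustering with adaptively chosen parameters is strongly consistent if the metric space admits a weak convergence and the data have a finite $p$th moment. We determine what these hypotheses are needed for, and how fast the probability of error decays. The clusters are consistent in every separable metric space, even where optimal centers do not exist. Consistency in probability requires only $t^p\P(|Y|>t)\to0$. For $k\ge2$, the empirical centers are bounded in probability exactly under this condition, and almost surely exactly under the moment condition. For regularly varying tails, the probability of error is asymptotic to $n\P(|Y|^p>n\Delta)$, where $\Delta$ is the cost saved by the $k$th center. It decays exponentially if and only if $|Y|^p$ has some finite exponential moment, which proves a conjecture of Jaffe. For Gaussian data, among others, we find the exact exponent.
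\end{abstract}

\tableofcontents

\section{Introduction}

Given data $Y_1,\dots,Y_n$ in a metric space $(\X,d)$ and an exponent $p\ge1$, the $(k,p)$-means procedure solves
\[
\begin{cases}
\text{minimize}&\frac1n\sum_{i=1}^n d^p(Y_i,S)\\
\text{subject to}&S\subseteq R_n,\quad 1\le\#S\le k,
\end{cases}
\]
and then groups points according to their nearest center in $S$. The choice $R_n=\X$ is called \emph{$k$-means}, and the choice $R_n=\{Y_1,\dots,Y_n\}$ is called \emph{$k$-medoids}. Pollard \cite{Pollard} proved strong consistency of $k$-means in Euclidean space. Jaffe \cite[Theorem 1]{J} extended this to data-dependent $k$ and $R_n$, and to every separable metric space admitting a weak convergence, for data with a finite $p$th moment.

That theorem leaves three questions. What remains true without the geometric hypothesis? Which tail condition is the right one? How likely is the procedure to fail at sample size $n$? We answer all three by comparing two numbers: what a center can save by moving to infinity, and what is lost by giving up the $k$th center of the population.

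Subsection \ref{ss:def} defines the procedures and their errors, Subsection \ref{ss:res} states the results, and Subsection \ref{ss:lit} discusses earlier work.

\subsection{Clustering procedures and their errors}\label{ss:def}

Throughout, $(\X,d)$ is separable, $Y,Y_1,Y_2,\dots$ are IID with Borel law $\mu$, and $\bar\mu_n$ is the empirical measure. We take all $Y_i$ to lie in $\supp\mu$. Fix $o\in\supp\mu$ and write
\[
|y|=d(o,y),\qquad Z=|Y|^p,\qquad Z_i=|Y_i|^p,\qquad q(t)=t\,\P(Z>t).
\]
The closed ball of radius $r$ about $y$ is $B_r(y)$, and $B_r=B_r(o)$. Our basic tail condition is
\begin{equation}\tag{T}
q(t)\to0\quad\text{as }t\to\infty.
\end{equation}
It is strictly weaker than $\E Z<\infty$, and it implies $\E|Y|^{p-1}<\infty$.

\medskip\noindent\textbf{Centers.}
For a law $\nu$ with a finite $(p-1)$st moment and a non-empty $R\subseteq\X$, put
\[
W(S,\nu)=\int\big(d^p(y,S)-|y|^p\big)\,d\nu(y),\qquad
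m_k(\nu,R)=\inf_{S\subseteq R,\ 1\le\#S\le k}W(S,\nu).
\]
Subtracting $|y|^p$ does not change the minimizers when the $p$th moment is finite. Let $C(\nu,k,R;\delta)$ consist of the feasible $S$ with $W(S,\nu)\le m_k(\nu,R)+\delta$; we omit $\delta$ when it is zero. The cost saved by the $k$th center is
\[
\Delta_k(\nu,R)=m_{k-1}(\nu,R)-m_k(\nu,R),\qquad m_0=\infty.
\]
With $\dH$ the Hausdorff distance, the \emph{center error} of $S$ is
\[
\Lce_\nu(S)=\inf_{S'\in C(\nu,k,R)}\dH(S,S').
\]

\medskip\noindent\textbf{Clusters.}
A \emph{partition} is a Borel map $\pi:\X\to\{1,\dots,k\}$. Its cost is
\[
V(\pi)=\sum_{\ell=1}^k\inf_{x\in R}\int_{\{\pi=\ell\}}\big(d^p(x,y)-|y|^p\big)\,d\nu(y).
\]
Exchanging the infima gives $\inf_\pi V(\pi)=m_k(\nu,R)$, and we call $\pi$ \emph{optimal} if it attains this value. We call $\pi$ a \emph{Voronoi partition} of $S$ if $d(y,x_{\pi(y)})=d(y,S)$ for all $y$, for some listing $S=\{x_1,\dots,x_k\}$ with repetitions allowed. The \emph{cluster error} of $S$ is
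\[
\Lcl_\nu(S)=\sup_{\pi\text{ Voronoi for }S}\ \inf_{\pi'\text{ optimal}}\nu(\pi\ne\pi').
\]
This is the probability of misclassifying a new observation, under the worst way of breaking ties.

\subsection{Statement of results}\label{ss:res}

Following \cite{J}, we say that $\X$ \emph{admits a weak convergence} if it carries a Hausdorff topology $\tau$ with the following properties.
\begin{itemize}
\item[(W1)] Every bounded sequence has a $\tau$-convergent subsequence.
\item[(W2)] If $x_n\to x$ in $\tau$, then $d(x,y)\le\liminf_n d(x_n,y)$ for all $y$.
\item[(W3)] If $x_n\to x$ in $\tau$ and $d(x_n,y)\to d(x,y)$ for some $y$, then $d(x_n,x)\to0$.
\end{itemize}
We use three conditions on the constraint sets $R_n$ and $R$.
\begin{itemize}
\item[(R1)] $R\neq\emptyset$, and $d(x,R_n)\to0$ for every $x\in R$.
\item[(R2)] If a finite intersection $\bigcap_iB_{r_i}(y_i)$ meets $R_n$ for infinitely many $n$, then $\bigcap_iB_{r_i+\eta}(y_i)$ meets $R$ for every $\eta>0$.
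\item[(R3)] $\X$ admits a weak convergence $\tau$, and $R$ contains every $\tau$-limit of points $x_j\in R_{n_j}$ with $n_j\to\infty$.
\end{itemize}
The theorem of \cite{J} assumes (R1) and (R3). By (W1) and (W2), (R3) implies (R2). Condition (R2) also holds, in any space, whenever $R_n\subseteq R$.

Let $k_n,k,R_n,R$ be random, with arbitrary dependence on the data, and let $\delta_n\ge0$ tend to $0$. Put $C_n=C(\bar\mu_n,k_n,R_n;\delta_n)$, and let $\Lcl_n$ and $\Lce_n$ be the suprema of $\Lcl_\mu$ and $\Lce_\mu$ over $C_n$. To avoid measurability assumptions, \emph{convergence in probability on $E$} means that every subsequence has a further subsequence converging almost surely on $E$. Upper bounds on probabilities hold for outer measure, and lower bounds for inner measure.

\begin{theorem}\label{t1}
Let $\X$ be any separable metric space and let $\mu$ satisfy \textup{(T)}. Let $E$ be the event that \textup{(R1)} and \textup{(R2)} hold and $k_n=k$ for all large $n$.
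\begin{itemize}
\item[(a)] Optimal partitions exist, and $\Lcl_n\to0$ in probability on $E$.
\item[(b)] $\Lce_n\to0$ in probability on the part of $E$ where \textup{(R3)} holds and either $\Delta_k(\mu,R)>0$ or $R_n\subseteq R$ for all $n$.
\item[(c)] If $\E Z<\infty$, both convergences hold almost surely on these events.
\end{itemize}
\end{theorem}

Since $k\le\#(R\cap\supp\mu)$ implies $\Delta_k(\mu,R)>0$ (Lemma \ref{l:gap}), this contains \cite[Theorem 1]{J}. Part (a) has no geometric or non-degeneracy hypothesis. It covers $k$-means (with $R=\X$) and $k$-medoids (with $R=\supp\mu$) in every separable metric space, and Proposition \ref{p:elbow} adds the elbow method. No such unconditional statement is possible for centers.

\begin{example}
Let $\X=\ell^2$, $p=2$, $k=1$, and let $\mu$ be symmetric with support $\{\pm(1+1/j)e_j:j\ge1\}$. The cost of $\{x\}$ is $\|x\|^2$ plus a constant, so there is no minimizer in $\supp\mu$. Over the support for the weak topology the unique minimizer is $0$, and every data point is at distance more than $1$ from it. Thus the empirical medoids are consistent for neither target. In particular, (R1) can fail for the weak support, contrary to what is used for medoids in \cite[Subsection 4.1]{J}.
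\end{example}

The remaining results concern the \emph{standard setting}. Here the procedure is $k$-means or $k$-medoids, $k$ is fixed with $2\le k\le\#\supp\mu$, the $\delta_n$ are deterministic, and $C_n$ is non-empty for every sample. The last requirement is automatic if $\delta_n>0$, for medoids, and when $\X$ admits a weak convergence.

Under (T), we write $\Delta=\Delta_k(\mu,R)$ and let $\eps_0$ be the infimum of the masses of the cells of optimal partitions. Both are positive by Lemma \ref{l:gap}. The pair $(L,\eps)$ then denotes either of the following:
\begin{itemize}
\item the cluster error, with $0<\eps<\eps_0$;
\item the center error, with any $\eps>0$, provided that $\X$ admits a weak convergence for which $R$ is $\tau$-closed.
\end{itemize}
Put $\rho_n=\sup\{|x|:x\in S\in C_n\}$. The next theorem shows that both tail conditions in Theorem \ref{t1} are optimal.

\begin{theorem}\label{t2}
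In the standard setting, for an arbitrary law $\mu$:
\begin{itemize}
\item[(a)] $\lim_{r\to\infty}\limsup_n\P(\rho_n>r)=0$ if and only if \textup{(T)} holds.
\item[(b)] $\limsup_n\rho_n<\infty$ almost surely if and only if $\E Z<\infty$.
\item[(c)] If \textup{(T)} holds and $\E Z=\infty$, then almost surely $L_n\ge\eps$ infinitely often.
\end{itemize}
\end{theorem}

So these conditions are necessary for convergence to any bounded family of sets of centers. Example \ref{e:t2} shows that the word ``bounded'' cannot be dropped.

We next quantify Theorem \ref{t1}. Under (T), the function $\Psi=-\log q$ tends to infinity. Fix $t_0\ge1$ with $\Psi\ge1$ on $[t_0,\infty)$, and put
\[
\Psi_*(t)=t\,\min\Big\{1,\ \inf_{t_0\le s\le t}\frac{\Psi(s)}{s}\Big\}.
\]

\begin{theorem}\label{t3}
In the standard setting, assume \textup{(T)}.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for every $A>\Delta$ and all large $n$,
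\[
(1-o(1))\,n\P(Z>An)\le\P(L_n\ge\eps)\le e^{-c\Psi_*(n)}.
\]
In particular, $\P(L_n\ge\eps)$ decays exponentially if and only if $\E e^{\lambda Z}<\infty$ for some $\lambda>0$.
\item[(b)] For the center error of $k$-means in Euclidean space, and every $\mu$ with unbounded support, $-\log\P(L_n\ge\eps)\asymp\Psi_*(n)$.
\item[(c)] If $\Psi$ is regularly varying with index less than $1$, then
\[
\P(L_n\ge\eps)\le(1+o(1))\,n\P(Z>an)\qquad\text{for every }0<a<\Delta,
\]
and $\log\P(L_n\ge\eps)\sim-\Psi(n\Delta)$. If $\P(Z>t)$ is regularly varying, then
\[
\P(L_n\ge\eps)\sim n\,\P(Z>n\Delta).
\]
\end{itemize}
\end{theorem}

Exponential decay is proved in \cite[Theorem 3]{J} assuming $\E e^{\lambda Z}<\infty$ for \emph{all} $\lambda$. For $p=2$ this excludes Gaussian data, and it is conjectured in \cite[Subsection 4.3]{J} that the assumption is unnecessary. Part (a) proves the conjecture and gives the exact condition; its upper bound also holds for $k=1$. Part (b) needs no regularity of the tail. Part (c) covers polynomial, lognormal and stretched exponential tails, and its asymptotics depend neither on $\eps$ nor on which error is used.

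Finally we identify the exponent for light tails. Consider $k$-means with the center error, and suppose that
\[
\alpha=-\lim_{t\to\infty}t^{-1}\log\P(Z>t)\in(0,\infty]
\]
exists. Let $H$ denote relative entropy. With infima over laws $\nu$ having a finite $p$th moment, put
\begin{align*}
c(\eps)&=\inf\Big\{H(\nu|\mu):\sup_{S\in C(\nu,k,\X)}\Lce_\mu(S)\ge\eps\Big\},\\
J&=\inf\big\{H(\nu|\mu)+\alpha\Delta_k(\nu,\X)\big\},
\end{align*}
where $J=\infty$ if $\alpha=\infty$. Let $I(\eps)=\min\{c(\eps),J\}$. The constant $c(\eps)$ is the one in \cite{J}. The constant $J$ is the price of making the sample look like $\nu$ and adding one outlier that captures a center.

\begin{theorem}\label{t4}
In the standard setting for $k$-means, suppose that $\X$ admits a weak convergence and that $\alpha$ exists as above. Then
\[
\limsup_n\tfrac1n\log\P(\Lce_n\ge\eps)\le-I(\eps)\qquad\text{for all }\eps>0.
\]
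If $\supp\mu=\X$, then $\frac1n\log\P(\Lce_n\ge\eps)\to-I(\eps)$ for all but countably many $\eps$. If $\X$ is a Euclidean space, then $I=c$.
\end{theorem}

Thus, for a non-degenerate Gaussian law on $\R^m$ and $p=2$, the bound of \cite{J} holds with the same constant, and that constant is exact for all but countably many $\eps$. It is also bounded in $\eps$. For the standard normal law on $\R$ with $k=2$, taking $\nu=\mu$ gives $c(\eps)\le\alpha\Delta=1/\pi$.

\subsection{Related literature}\label{ss:lit}

The closest work is \cite{J}. From it we take the axioms (W1)--(W3) and the plan of deriving limit theorems from a deterministic continuity statement. P\"arna \cite{Parna} proved convergence of the optimal cost in separable metric spaces, and Lember \cite{Lember} studied minimizing sequences of centers. Consistency of $k$-medoids in locally compact spaces is due to Jiang and Arias-Castro \cite{JA}. Convergence of clusters is known under a margin condition in Hilbert space \cite{Levrard}, and in compact spaces with finitely many optimal sets of centers, where the metric may also be estimated \cite{GJSS}.

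The renormalized cost appears in \cite{Schotz,J2} for $k=1$, where $p-1$ moments suffice, and in \cite{KKZ,BJZ} for $k$-means. Blanchard, Jaffe and Zhivotovskiy \cite{BJZ} showed by example that an outlier can destroy consistency on $\R$ when the variance is infinite, and they restored consistency by balance constraints. Theorem \ref{t2} turns their mechanism into a criterion for the unconstrained procedure. Deviation bounds for the cost under moment assumptions are given in \cite{TD} and, for robust procedures, in \cite{KKZ}.

Three tools come from other areas. Limits of distance functions are the types of Krivine and Maurey \cite{KM}, closely related to horofunctions. Theorem \ref{t3}(c) is an analogue of the single big jump principle for sums \cite{Nagaev}. An extra term in the rate function, when only some exponential moments exist, appears in the extended Sanov theorem of L\'eonard and Najim \cite{LN}.

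Section \ref{s:pre} contains preliminaries, Section \ref{s:map} the deterministic theory, and Section \ref{s:prob} the proofs of the theorems.

\section{Preliminaries}\label{s:pre}

The triangle inequality and the mean value theorem give
\begin{align}
\big|d^p(y,S)-|y|^p\big|&\le p\rho(\rho+|y|)^{p-1}\qquad\text{for }S\subseteq B_\rho,\label{e:env}\\
|y|^p-d^p(x,y)&\le p|x|\,|y|^{p-1}\ind\{|y|>|x|/2\}.\label{e:gain}
\end{align}

\subsection{Limits of centers}

Bounded sequences of centers need not have convergent subsequences, but their distance functions do.

\begin{lemma}\label{l:type}
Assume \textup{(R2)}, and let $x_n\in R_n$ be bounded. Along a subsequence, $d(x_n,\cdot)$ converges pointwise to a $1$-Lipschitz function $h$ with at most one zero. For every Borel set $D$ and every $\nu$ with a finite $(p-1)$st moment,
\[
\inf_{x\in R}\int_D\big(d^p(x,y)-|y|^p\big)\,d\nu\le\int_D\big(h^p(y)-|y|^p\big)\,d\nu.
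\]
\end{lemma}

\begin{proof}
Let $y_1=o,y_2,\dots$ be dense. A diagonal argument gives convergence at each $y_i$, hence everywhere. The inequality $d(y,y')\le h(y)+h(y')$ shows that $h$ has at most one zero.

For each $j$, the set $\bigcap_{i\le j}B_{h(y_i)+1/j}(y_i)$ contains infinitely many $x_n$. By (R2) there is $z_j\in R$ with $d(z_j,y_i)\le h(y_i)+2/j$ for all $i\le j$. Then $(z_j)$ is bounded and $\limsup_jd(z_j,\cdot)\le h$ everywhere. The reverse Fatou lemma, with the envelope \eqref{e:env}, gives the inequality.
\end{proof}

\subsection{Spaces of measures}

For a finite measure $\nu$ and $u\ge0$, let
\[
T_u(\nu)=\sup_{t\ge u}t\,\nu(|y|^p>t).
\]
Thus $T_0(\nu)\le u+T_u(\nu)$ for a law $\nu$, and (T) says that $T_u(\mu)\to0$. Integrating the tail gives
\begin{equation}\label{e:ui}
\int_{|y|>s}|y|^{p-1}\,d\nu\le\frac{p}{s}\,T_{s^p}(\nu)\qquad(s>0).
\end{equation}
The most that centers at distance $r$ or more can save is
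\[
G_r(\nu)=\sup\Big\{\int\big(|y|^p-d^p(y,F)\big)_+d\nu:\ 1\le\#F\le k,\ \min_{x\in F}|x|\ge r\Big\},
\]
with $\sup\emptyset=0$. By \eqref{e:gain} and \eqref{e:ui}, a single such center saves at most $2p^2T_{(r/2)^p}(\nu)$. Put $K=2kp^2$. For any decomposition $\nu=\nu'+\nu''$ into measures, we obtain
\begin{equation}\label{e:G}
G_r(\nu)\le\int_{|y|>r/2}|y|^p\,d\nu'+K\,T_{(r/2)^p}(\nu'').
\end{equation}
In particular $W(S,\nu)\ge-G_0(\nu)\ge-KT_0(\nu)$ whenever $\#S\le k$.

We write $\nu_n\Rightarrow\nu$ if $\nu_n\to\nu$ weakly and $\limsup_nT_0(\nu_n)<\infty$. Then $T_0(\nu)<\infty$ by the portmanteau theorem. The \emph{escaping gain} of the sequence is
\[
g=\lim_{r\to\infty}\limsup_nG_r(\nu_n).
\]
By \eqref{e:G}, weak convergence together with
\begin{equation}\label{e:ut}
\lim_{u\to\infty}\limsup_nT_u(\nu_n)=0
\end{equation}
implies $\nu_n\Rightarrow\nu$ and $g=0$, for every $k$. This applies to a constant sequence satisfying (T).

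\begin{lemma}\label{l:unif}
Suppose that $\nu_n\to\nu$ weakly and that $|y|^{p-1}$ is uniformly integrable with respect to $(\nu_n)$. Then $W(S,\nu_n)\to W(S,\nu)$ uniformly over finite non-empty $S\subseteq B_\rho$, for every $\rho$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem \cite[Theorem 11.7.2]{Dudley}, take $U_n\to U$ almost surely with laws $\nu_n$ and $\nu$. The values of the integrand at $U_n$ and $U$ differ by at most
\[
2p\,d(U_n,U)(\rho+|U_n|+|U|)^{p-1},
\]
which tends to $0$. By \eqref{e:env}, they also differ by at most a uniformly integrable variable. Neither bound depends on $S$.
\end{proof}

By \eqref{e:ui}, the lemma applies when $\nu_n\Rightarrow\nu$. Approximating a finite subset of $R$ by subsets of $R_n$, we see that $\nu_n\Rightarrow\nu$ and (R1) imply
\begin{equation}\label{e:usc}
\limsup_nm_j(\nu_n,R_n)\le m_j(\nu,R)\qquad\text{for all }j\ge1.
\end{equation}

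\section{Analysis of the clustering map}\label{s:map}

Let $S_n=\{x_1^n,\dots,x_k^n\}$. After passing to a subsequence, there is a set $\Lambda\subseteq\{1,\dots,k\}$ such that $(x_\ell^n)_n$ is bounded for $\ell\in\Lambda$ and $|x_\ell^n|\to\infty$ otherwise. Write $S_n'=\{x_\ell^n:\ell\in\Lambda\}$.

\begin{lemma}\label{l:split}
If $\nu_n\Rightarrow\nu$ and $\limsup_nW(S_n,\nu_n)<\infty$, then $\Lambda\neq\emptyset$ and
\[
W(S_n',\nu)\le W(S_n,\nu_n)+g\,\ind\{\#\Lambda<k\}+o(1).
\]
\end{lemma}

\begin{proof}
If $\#\Lambda=k$, this is Lemma \ref{l:unif}. Otherwise let $F_n=\{x^n_\ell:\ell\notin\Lambda\}$ and $r_n=\min_{x\in F_n}|x|\to\infty$. If $\Lambda$ were empty, then for $s$ with $\nu(|y|<s)>0$ we would have
\[
W(S_n,\nu_n)\ge\nu_n(|y|<s)\big((r_n-s)^p-s^p\big)-KT_0(\nu_n)\to\infty.
\]
So $\emptyset\ne S_n'\subseteq B_\rho$ for some $\rho$. The difference $d^p(y,S_n')-d^p(y,S_n)$ vanishes unless $|y|>(r_n-\rho)/2$, and by \eqref{e:env} it is at most
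\[
\big(|y|^p-d^p(y,F_n)\big)_++p\rho(\rho+|y|)^{p-1}.
\]
By \eqref{e:ui}, its $\nu_n$-integral is at most $G_{r_n}(\nu_n)+o(1)\le g+o(1)$. Now apply Lemma \ref{l:unif} to $S_n'$.
\end{proof}

The following continuity statement is the main technical result.

\begin{proposition}\label{p:main}
Suppose that $\nu_n\Rightarrow\nu$, that \textup{(R1)} and \textup{(R2)} hold, and that $S_n\in C(\nu_n,k,R_n;\delta_n)$ with $\delta_n\to0$. Assume that $g=0$ or $g<\Delta_k(\nu,R)$. Then:
\begin{itemize}
\item[(i)] $m_k(\nu_n,R_n)\to m_k(\nu,R)$.
\item[(ii)] Optimal partitions for $(\nu,k,R)$ exist, and $\Lcl_\nu(S_n)\to0$.
\item[(iii)] If $\Delta_k(\nu,R)>0$, then $\bigcup_nS_n$ is bounded.
\item[(iv)] Under \textup{(R3)}, $C(\nu,k,R)$ is non-empty. If moreover $\Delta_k(\nu,R)>0$, or $R_n\subseteq R$ for all $n$, then $\Lce_\nu(S_n)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to prove the assertions along a further subsequence of any given subsequence. Write $m_j=m_j(\nu,R)$. Let $\pi_n$ be any Voronoi partition of $S_n$, with listing $x_1^n,\dots,x_k^n$. By \eqref{e:usc}, $\limsup_nW(S_n,\nu_n)\le m_k$, so Lemma \ref{l:split} applies.

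By Lemma \ref{l:type} we may assume that $d(x_\ell^n,\cdot)\to h_\ell$ for $\ell\in\Lambda$. Put $h_\ell=\infty$ for the other indices, and let
\[
h=\min_\ell h_\ell,\qquad v=\int(h^p-|y|^p)\,d\nu=\lim_nW(S_n',\nu).
\]
Call a partition $\pi$ \emph{adapted} if $h_{\pi(y)}(y)=h(y)$ for all $y$. Such partitions exist, and they take values in $\Lambda$. For adapted $\pi$, Lemma \ref{l:type} on each cell and Lemma \ref{l:split} give
\begin{equation}\label{e:chain}
m_{\#\Lambda}\le V(\pi)\le v\le\liminf_nW(S_n,\nu_n)+g\ind\{\#\Lambda<k\}\le m_k+g\ind\{\#\Lambda<k\}.
\end{equation}
If $\#\Lambda<k$, this yields $\Delta_k(\nu,R)\le g$, and the hypothesis forces $g=\Delta_k(\nu,R)=0$. This proves (iii). It also shows that $g\ind\{\#\Lambda<k\}=0$ in every case, so all the terms in \eqref{e:chain} equal $m_k$. Hence (i) holds, $v=m_k$, and every adapted partition is optimal.

Let $\pi_n'(y)=\pi_n(y)$ if $h_{\pi_n(y)}(y)=h(y)$. Otherwise let $\pi_n'(y)$ be the least $\ell$ with $h_\ell(y)=h(y)$. Then $\pi_n'$ is adapted. For each fixed $y$, the convergence $d(x_\ell^n,y)\to h_\ell(y)$ shows that $\pi_n'(y)=\pi_n(y)$ for large $n$. So $\nu(\pi_n\ne\pi_n')\to0$, which proves (ii).

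Under (R3), we may assume that $x_\ell^n\to x_\ell\in R$ in $\tau$ for $\ell\in\Lambda$. By (W2), $d(x_\ell,\cdot)\le h_\ell$. Hence $S=\{x_\ell:\ell\in\Lambda\}$ has $W(S,\nu)\le v=m_k$. So $S$ is optimal, and $d(y,S)=h(y)$ for $\nu$-almost every $y$.

For such a $y$, choose $\ell$ with $h_\ell(y)=h(y)$. Then
\[
h_\ell(y)=d(y,S)\le d(y,x_\ell)\le h_\ell(y),
\]
so (W3) gives $d(x_\ell^n,x_\ell)\to0$. Therefore, if $\Lambda'=\{\ell\in\Lambda:d(x_\ell^n,x_\ell)\to0\}$, the set $\{x_\ell:\ell\in\Lambda'\}$ is already optimal. If $\Delta_k(\nu,R)>0$, then $\#\Lambda'=k$ and $\dH(S_n,S)\to0$. If $R_n\subseteq R$, then
\[
\{x_\ell:\ell\in\Lambda'\}\cup\{x_\ell^n:\ell\notin\Lambda'\}
\]
is feasible, optimal, and within $o(1)$ of $S_n$. This proves (iv).
\end{proof}

\begin{lemma}\label{l:gap}
Let $\nu$ satisfy \textup{(T)}. If $k\le\#(R\cap\supp\nu)$, then $\Delta_k(\nu,R)>0$. If $\Delta_k(\nu,R)>0$, then the sets in $C(\nu,k,R)$ lie in a common ball, and the masses of the cells of optimal partitions are bounded away from zero.
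\end{lemma}

\begin{proof}
The common ball comes from Proposition \ref{p:main}(iii) with constant sequences. The other claims are trivial for $k=1$, so let $k\ge2$.

Run the preceding proof with $k-1$ centers, $\nu_n=\nu$, $R_n=R$ and $\delta_n=1/n$. It gives $S_n'\subseteq R$ with $d(\cdot,S_n')\to h$ and $v=m_{k-1}$. Since $h$ has at most $k-1$ zeros, some $z\in R\cap\supp\nu$ has $h(z)>0$. Then $d(z,\cdot)<h$ near $z$, so
\[
m_k\le\lim_nW(S_n'\cup\{z\},\nu)<v=m_{k-1}.
\]

Now suppose that $\Delta_k(\nu,R)>0$ and that optimal partitions $\pi_n$ have $\nu(\pi_n=k)\to0$. Choose $x_\ell^n\in R$ attaining the infima in $V(\pi_n)$ up to a total error of $1/n$. These points form a set in $C(\nu,k,R;1/n)$, so they are bounded by Proposition \ref{p:main}(iii). By \eqref{e:env}, reassigning the $k$th cell to $x_1^n$ costs $o(1)$. This gives $m_{k-1}\le m_k$, a contradiction.
\end{proof}

The next lemma shows that the threshold $\Delta_k$ in Proposition \ref{p:main} is sharp.

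\begin{lemma}\label{l:out}
Let $k\ge2$ and $\nu_n\Rightarrow\nu$, and let $R_n\subseteq R$ satisfy \textup{(R1)}. Suppose that $y_n\in R_n$, that $\sigma_n$ is a law on $B_1(y_n)$, and that $0<\theta_n\to0$ with $\liminf_n\theta_n|y_n|^p>\Delta_k(\nu,R)$. If
\[
S_n\in C\big((1-\theta_n)\nu_n+\theta_n\sigma_n,\,k,\,R_n;\,\delta_n\big)
\]
and $\delta_n\to0$, then $\min_{x\in S_n}|x|$ is bounded and $\max_{x\in S_n}|x|\to\infty$.
\end{lemma}

\begin{proof}
Compare $S_n$ with the sets formed by $y_n$ and at most $k-1$ other points of $R_n$. This gives
\[
(1-\theta_n)W(S_n,\nu_n)+\theta_n\int d^p(y,S_n)\,d\sigma_n\le(1-\theta_n)m_{k-1}(\nu_n,R_n)+\theta_n+\delta_n.
\]
By \eqref{e:usc}, the right side is at most $m_{k-1}(\nu,R)+o(1)$. Lemma \ref{l:split} gives the first claim.

Suppose that $S_n$ is bounded along a subsequence. By Lemma \ref{l:unif} and $|y_n|\to\infty$, the lower limit of the left side along it is at least
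\[
m_k(\nu,R)+\liminf_n\theta_n|y_n|^p>m_{k-1}(\nu,R),
\]
a contradiction.
\end{proof}

We close the section with the elbow method. As formalized in \cite{J}, it selects the least element of
\[
\mathcal E(\nu)=\operatorname*{arg\,max}_{k\ge2}\big(\Delta_k(\nu,\X)-\Delta_{k+1}(\nu,\X)\big).
\]

\begin{proposition}\label{p:elbow}
Suppose that $\mu$ satisfies \textup{(T)} and is not a point mass. Then $\mathcal E(\mu)$ is finite and non-empty. If $\nu_n\to\mu$ weakly and \eqref{e:ut} holds, then $\mathcal E(\nu_n)\subseteq\mathcal E(\mu)$ for large $n$.
\end{proposition}

\begin{proof}
Let $S$ consist of $o$ and at least $k-1$ further points, and fix $r>0$. If some $x\in S$ has $|x|\ge r$, removing it costs at most $2p^2T_{(r/2)^p}(\nu)$. Otherwise, note that each $y$ is affected by the removal of at most one point of $S$. By \eqref{e:gain}, some point other than $o$ can then be removed at a cost of at most $\frac{pr}{k-1}\int|y|^{p-1}d\nu$. Adding $o$ to a nearly optimal set and removing at most two points, we get
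\[
\Delta_k(\nu,\X)\le4p^2T_{(r/2)^p}(\nu)+\frac{2pr}{k-1}\int|y|^{p-1}d\nu.
\]
Together with Proposition \ref{p:main}(i), this shows that $\Delta_k(\mu,\X)\to0$, and that $\Delta_k(\nu_n,\X)\to\Delta_k(\mu,\X)$ uniformly in $k\ge2$.

The differences $\Delta_k-\Delta_{k+1}$ for $\mu$ tend to zero and sum to $\Delta_2(\mu,\X)>0$. So their maximum is attained on a finite set, and the other values are bounded away from it. The claim follows from the uniform convergence.
\end{proof}

\section{Probabilistic results}\label{s:prob}

Let $\beta$ be the bounded Lipschitz metric. It metrizes weak convergence, and $\beta(\bar\mu_n,\mu)\to0$ almost surely \cite[Theorems 11.3.3 and 11.4.1]{Dudley}. Changing one data point changes $\beta(\bar\mu_n,\mu)$ by at most $2/n$. So McDiarmid's inequality \cite{McD} gives, for each $\eta>0$ and all large $n$,
\begin{equation}\label{e:mcd}
\P\big(\beta(\bar\mu_n,\mu)>\eta\big)\le e^{-n\eta^2/8}.
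\end{equation}
We write $Z_n^*=\max_{i\le n}Z_i$. For $\theta\in(0,\infty]$, let $\bar\mu_n^\theta$ be the restriction of $\bar\mu_n$ to $\{|y|^p\le\theta n\}$.

\subsection{Consistency}

\begin{lemma}\label{l:tail}
Assume \textup{(T)} and let $b>0$. For all sufficiently large $u$, all $n\ge u/b$ and all $\theta\in(0,\infty]$,
\[
\P\big(T_u(\bar\mu_n^\theta)>b\big)\le\sum_j2^{-j}\exp\big(-\tfrac j2\Psi(bn/j)\big),
\]
where the sum is over the integers $j\ge1$ with $b/\theta\le j\le2bn/u$. In particular, this probability tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
On the event in question, there is $t\in[u,\theta n)$ such that more than $bn/t$ of the $Z_i$ exceed $t$. Then $j=\lceil bn/t\rceil$ lies in the stated range, and at least $j$ of the $Z_i$ exceed $bn/j$. For fixed $j$, this has probability at most
\[
\binom nj\P(Z>bn/j)^j\le\big(e\,q(bn/j)/b\big)^j.
\]
Here $bn/j\ge u/2$. Choose $u$ so large that $eq(t)/b\le\frac12e^{-\Psi(t)/2}$ for all $t\ge u/2$. The last claim follows by dominated convergence.
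\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Optimal partitions exist by Proposition \ref{p:main} with constant sequences. If $\E Z<\infty$, then $\nu_n=\bar\mu_n$ satisfies \eqref{e:ut} almost surely, by the strong law and the bound
\[
T_u(\bar\mu_n)\le\frac1n\sum_{i\le n}Z_i\ind\{Z_i>u\}.
\]
Under (T) alone, Lemma \ref{l:tail} provides numbers $u_j$ such that $\P(T_{u_j}(\bar\mu_n)>1/j)\to0$ for each $j$. Any subsequence therefore has a further subsequence $(n_i)$ with
\[
\P\big(T_{u_j}(\bar\mu_{n_i})>1/j\text{ for some }j\le i\big)\le2^{-i}.
\]
By Borel--Cantelli, \eqref{e:ut} holds almost surely along $(n_i)$.

In both cases the exceptional null set does not depend on $k_n,k,R_n,R$. Outside it, Proposition \ref{p:main} applies with $g=0$ to every selection $S_n\in C_n$.
\end{proof}

The same proof and Proposition \ref{p:elbow} show that the elbow method eventually selects a member of the finite set $\mathcal E(\mu)$, in the same modes of convergence. The errors computed with the selected number of clusters therefore tend to zero as in Theorem \ref{t1}. No uniqueness of the elbow is needed.

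\subsection{Necessity of the tail conditions}

From now on we work in the standard setting. If empirical measures of points of $\supp\mu$ converge weakly to $\mu$, then the associated sets $R_n\subseteq R$ satisfy (R1) and (R2). When $L$ is the center error, they also satisfy (R3).

\begin{lemma}\label{l:events}
Assume \textup{(T)}.
\begin{itemize}
\item[(a)] Given $a<\Delta$ and $u>0$, there are $\eta>0$ and $\rho<\infty$ such that, for large $n$ and any $\theta\in(0,\infty]$, the conditions
\[
\beta(\bar\mu_n,\mu)\le\eta,\qquad\frac1n\sum_{i\le n}Z_i\ind\{Z_i>\theta n\}+K\,T_u(\bar\mu_n^\theta)\le a
\]
imply $L_n<\eps$ and $\rho_n\le\rho$.
\item[(b)] Given $A>\Delta$, there are symmetric Borel sets $D_n\subseteq\X^{n-1}$ with $\mu^{\otimes(n-1)}(D_n)\to1$, and numbers $r_n\to\infty$, with the following property for large $n$. If one data point has $Z_i>An$ and the others form an element of $D_n$, then $L_n\ge\eps$ and $\rho_n\ge r_n$. Consequently,
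\[
\P(L_n\ge\eps)\ge(1-o(1))\,n\P(Z>An).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{e:G}, the second condition gives $G_{2u^{1/p}}(\bar\mu_n)\le a$. It also gives $T_0(\bar\mu_n)\le u+a$. Suppose that the claim fails. Taking $\eta=1/i$ and $\rho=i$, we find samples of sizes $n_i\to\infty$ with $\bar\mu_{n_i}\Rightarrow\mu$ and $g\le a<\Delta$, each satisfying $L_{n_i}\ge\eps$ or $\rho_{n_i}>i$. This contradicts Proposition \ref{p:main}.

(b) Let $D_n$ consist of the samples whose points all satisfy $|y|^p\le An$ and whose empirical measure $\nu$ has $\beta(\nu,\mu)\le\eta_n$ and $T_0(\nu)\le M$. By (T) and Lemma \ref{l:tail}, its probability tends to $1$ if $M$ is large and $\eta_n\to0$ slowly.

Take any sequence of samples as in the statement, and any $S_n\in C_n$. Lemma \ref{l:out}, with $\theta_n=1/n$ and $\sigma_n$ a point mass, shows that one center stays bounded while another tends to infinity. Then $\Lce_\mu(S_n)\to\infty$ by Lemma \ref{l:gap}. Also, the cell of the distant center has $\mu$-mass tending to zero, so $\liminf_n\Lcl_\mu(S_n)\ge\eps_0$. Since the sequence was arbitrary, the property holds uniformly. The $n$ events corresponding to the choices of $i$ are disjoint, which gives the bound.
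\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Sufficiency in (a) follows from Lemmas \ref{l:tail} and \ref{l:events}(a) with $\theta=\infty$. Sufficiency in (b) follows from Proposition \ref{p:main}(iii), as in the proof of Theorem \ref{t1}.

Suppose that (T) holds and $\E Z=\infty$. Take $A$ and $D_n$ as in Lemma \ref{l:events}(b), and put
\[
w_n=\P(Z>An),\qquad\xi_n=\ind\{(Y_1,\dots,Y_{n-1})\in D_n\}.
\]
Then $\sum_nw_n=\infty$, and $\sum_{n\le N}w_n\xi_n/\sum_{n\le N}w_n\to1$ in $L^1$. Hence $\sum_nw_n\xi_n=\infty$ almost surely. By L\'evy's conditional Borel--Cantelli lemma, almost surely there are infinitely many $n$ with $\xi_n=1$ and $Z_n>An$. This proves (c), and it gives $\limsup_n\rho_n=\infty$ almost surely.

It remains to treat the case where (T) fails. We find $\kappa>0$ and $n_j\to\infty$ such that
\begin{equation}\label{e:nt}
\liminf_j\P(\rho_{n_j}>r)\ge\kappa\qquad\text{for every }r.
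\end{equation}
This rules out boundedness in probability. By the reverse Fatou lemma, it also gives $\limsup_n\rho_n=\infty$ with probability at least $\kappa$.

With probability tending to $1$, some data point lies in $B_1$. If in addition $\rho_n\le r$, compare a member of $C_n$ with the pair formed by that point and the farthest data point. This gives
\begin{equation}\label{e:cmp}
\frac{Z_n^*}{n}\le\frac pn\sum_{i\le n}(1+|Y_i|)^{p-1}-\inf_{S\subseteq B_r,\ 1\le\#S\le k}W(S,\bar\mu_n)+\delta_n.
\end{equation}

\emph{Case 1: $q$ is bounded.} Then $\E|Y|^{p-1}<\infty$, so Lemma \ref{l:unif} applies almost surely to $\bar\mu_n$. The right side of \eqref{e:cmp} is therefore eventually smaller than
\[
A=p\,\E(1+|Y|)^{p-1}+KT_0(\mu)+1,
\]
which does not depend on $r$. Choose $t_j\to\infty$ with $q(t_j)\ge q_0>0$, and let $n_j=\lfloor t_j/A\rfloor$. Then $\liminf_j\P(Z_{n_j}^*>An_j)\ge1-e^{-q_0/A}$, which proves \eqref{e:nt}.

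\emph{Case 2: $q$ is unbounded.} Choose $t_j\le j$ with $q(t_j)\ge\frac12\sup_{t\le j}q(t)$, so that $q(t_j)\to\infty$. Let $n_j=\lceil1/\P(Z>t_j)\rceil\le2t_j/q(t_j)$. Then $\P(Z_{n_j}^*>t_j)\ge1-e^{-1}$. Put
\[
U_j=\frac1{t_j}\sum_{i\le n_j}\big(1+(Z_i\wedge t_j)^{1-1/p}\big).
\]
Applying \eqref{e:ui} to the truncated variable gives, for each $s>0$,
\[
\E U_j\le\frac{2}{q(t_j)}\Big(1+s^{p-1}+\frac{2p\,q(t_j)}{s}\Big)\longrightarrow\frac{4p}{s}.
\]
So $\E U_j\to0$. By \eqref{e:env}, the inequality \eqref{e:cmp} implies $Z_n^*\le M_r\sum_{i\le n}(1+Z_i^{1-1/p})$ for a constant $M_r$. On $\{Z_{n_j}^*>t_j\}$ we have $Z_i^{1-1/p}/Z_{n_j}^*\le(Z_i\wedge t_j)^{1-1/p}/t_j$, so this forces $M_rU_j\ge1$. The probability of that tends to zero, and \eqref{e:nt} follows.
\end{proof}

\begin{example}\label{e:t2}
Let $\mu$ be Student's law with two degrees of freedom, let $k=p=2$, and take $\delta_n=0$. Here (T) fails. The quantile function satisfies $\int_0^vQ=-\sqrt{2v(1-v)}$. So every split of $\R$ into two half-lines has cost $-2$, and $\{-2/b,b\}$ is optimal for every $b>0$.

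The empirical centers are the conditional means of a split at some level $v_n$. Almost surely, the integrated empirical quantile functions converge uniformly. Along a subsequence with $v_n\to v\in(0,1)$, the centers therefore converge to an optimal set. If $v_n\to0$ or $v_n\to1$, one center tends to $0$ and the other diverges. In all cases $\Lce_n\to0$, although the centers are not bounded in probability.
\end{example}

\subsection{The probability of error}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) The lower bound is Lemma \ref{l:events}(b). For the upper bound, choose $b\in(0,1]$ with $Kb<\Delta$, and $u\ge2t_0$ as in Lemma \ref{l:tail}. For $j$ in the range of that lemma, $s=bn/j$ lies in $[t_0,n]$. Hence $j\Psi(s)=bn\Psi(s)/s\ge b\Psi_*(n)$. Lemma \ref{l:events}(a) with $\theta=\infty$ and \eqref{e:mcd} give
\[
\P(L_n\ge\eps)\le e^{-n\eta^2/8}+e^{-b\Psi_*(n)/2}.
\]
This suffices, because $n\ge\Psi_*(n)\to\infty$. The argument does not use $k\ge2$.

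If $Z$ has a finite exponential moment, then $\Psi_*(n)\asymp n$. Conversely, exponential decay and the lower bound show that $\P(Z>An)$ decays exponentially.

\medskip
(b) We must prove the lower bound on the probability. Take $o$ as the origin. By Lemma \ref{l:gap}, there is $\rho$ such that $\Lce_\mu(S)\ge\eps$ whenever $S\not\subseteq B_\rho$. Put
\[
M=4\E|Y|^{p-1},\qquad A=8(p\rho M+1),\qquad s_0=\max\{t_0,(8p\rho)^p,2A\}.
\]
Cover the space by $N$ cones with apex $o$ and half-angle $30^\circ$. Let $s_0\le s\le n$ and $r=s^{1/p}$. The part $D$ of some cone lying outside $B_r$ has mass $w$ with
\[
\P(Z>s)/N\le w\le\P(Z>s)\le1/2.
\]
Let $x$ be the point on the axis of this cone with $|x|=r/2$. For $y\in D$ we have $|y-x|\le|y|-r/4$, hence $|y|^p-|y-x|^p\ge\frac r4|y|^{p-1}$.

Let $j=\lceil An/s\rceil\le2An/s\le n$. Suppose that exactly $j$ data points lie in $D$, and that the others satisfy $\sum|Y_i|^{p-1}\le Mn$. For every $S\subseteq B_\rho$, \eqref{e:gain} and $p\rho\le r/8$ give
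\[
n\big(W(S,\bar\mu_n)-W(\{o,x\},\bar\mu_n)\big)\ge js/8-p\rho Mn\ge n.
\]
So $\Lce_n\ge\eps$ once $\delta_n<1$.

Given which data points lie in $D$, Markov's inequality shows that the condition on the others has probability at least $1/2$. Since $nw\le j$ and $nw/j\ge q(s)/(2AN)$, we obtain
\[
\P(\Lce_n\ge\eps)\ge\frac12\binom njw^j(1-w)^{n-j}\ge\frac12\Big(\frac{q(s)}{2e^2AN}\Big)^j\ge e^{-M'n\Psi(s)/s},
\]
with $M'$ independent of $s$ and $n$. Now optimize over $s\in[s_0,n]$. The remaining terms in the definition of $\Psi_*(n)$ are at least $n/s_0$. This is a constant multiple of the term at $s=s_0$, since $\Psi(s_0)<\infty$ by unboundedness of the support.

\medskip
(c) Choose $a<a'<\Delta$ and $b\in(0,a]$ with $a'+Kb<\Delta$. Choose $\gamma<1$ larger than the index of $\Psi$. By Potter's bound \cite[Theorem 1.5.6]{BGT}, for large $u$ we have
\[
\Psi(\lambda t)\ge\tfrac12\lambda^\gamma\Psi(t)\qquad\text{whenever }\lambda\le1\text{ and }\lambda t\ge u/2.
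\]
Fix such a $u$, large enough for Lemma \ref{l:tail} as well. Fix $\theta>0$ so small that $\frac12j^{1-\gamma}(b/a)^\gamma\ge4$ for $j\ge b/\theta$. By Lemma \ref{l:events}(a), for large $n$ the event $\{L_n\ge\eps,\ Z_n^*\le an\}$ is covered by the three events
\[
\{\beta(\bar\mu_n,\mu)>\eta\},\qquad\{T_u(\bar\mu_n^\theta)>b\},\qquad\Big\{Z_n^*\le an,\ \sum_{i\le n}Z_i\ind\{Z_i>\theta n\}>a'n\Big\}.
\]
Since $\P(Z_n^*>an)\le n\P(Z>an)=q(an)/a$, it suffices to show that each has probability $o(q(an))$.

For the first event this follows from \eqref{e:mcd} and $\Psi(t)=o(t)$. For the second, every $j$ in Lemma \ref{l:tail} satisfies $j\Psi(bn/j)\ge4\Psi(an)$, so the probability is at most $q(an)^2$.

On the third event, some $j\le a'/\theta+1$ of the variables lie in $(\theta n,an]$ and have sum exceeding $a'n$. Round each ratio $Z_i/(an)$ down to the largest strictly smaller power of $a/a'$. This produces $\lambda_1,\dots,\lambda_j$ in a fixed finite subset of $(0,1)$, with $\sum_l\lambda_l>1$, such that $j$ distinct variables exceed $\lambda_1an,\dots,\lambda_jan$ respectively. There are finitely many such tuples. By regular variation with index less than $1$, each has probability at most
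\[
\prod_l\frac{q(\lambda_lan)}{\lambda_la}\le\exp\Big(-(1-o(1))\Psi(an)\sum_l\lambda_l\Big)=o(q(an)).
\]

This proves the upper bound. The two asymptotic formulas follow from it and (a) by letting $a\uparrow\Delta$ and $A\downarrow\Delta$. For the last one, note that regular variation of $\P(Z>t)$ makes $\Psi(\lambda t)-\Psi(t)$ converge for each $\lambda>0$. Since $\Psi\to\infty$, it is then slowly varying.
\end{proof}

\subsection{Large deviations}

In this subsection $R_n=R=\X$, and we omit $R$ from the notation. By (W1) and (W2), a space admitting a weak convergence is complete, so $\X$ is Polish. We use two standard facts \cite[Lemmas 6.2.6 and 6.2.13]{DZ}. The laws of $\bar\mu_n$ are exponentially tight for the weak topology, and
\[
H(\nu|\mu)=\sup_{f\text{ bounded continuous}}\Big(\int f\,d\nu-\log\int e^f\,d\mu\Big).
\]

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Upper bound.} The pair $\Xi_n=(\bar\mu_n,\frac1n\sum_{i\le n}Z_i)$ takes values in the closed set $\{(\nu,s):\int|y|^pd\nu\le s\}$. It is exponentially tight there, because $Z$ has a finite exponential moment. Fix $b<I(\eps)$. By compactness, it suffices to find around each point $(\nu,s)$ of this set a neighborhood $U$ such that
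\[
\P(\Xi_n\in U,\ \Lce_n\ge\eps)\le e^{-bn}\qquad\text{for large }n.
\]
This is immediate unless there are samples of sizes $n_j\to\infty$ with $\Xi_{n_j}\to(\nu,s)$ and $\Lce_{n_j}\ge\eps$. In that case put $w=s-\int|y|^pd\nu$. The empirical measures of these samples satisfy $\bar\mu_{n_j}\Rightarrow\nu$. By \eqref{e:G} with $\nu''=0$ and the portmanteau theorem, their escaping gain is at most $w$.

If $w=0$ or $w<\Delta_k(\nu)$, Proposition \ref{p:main}(iv) shows that the empirical solutions approach $C(\nu,k)$. Since $\Lce_\mu$ is $1$-Lipschitz for $\dH$, this gives $H(\nu|\mu)\ge c(\eps)$. Otherwise $H(\nu|\mu)+\alpha w\ge J$. In both cases $H(\nu|\mu)+\alpha w>b$, with the convention $\infty\cdot0=0$.

For bounded continuous $f$, for $0<\lambda<\alpha$ and for $u>0$, consider the continuous function
\[
\Phi(\nu',s')=\int f\,d\nu'+\lambda\Big(s'-\int(|y|^p\wedge u)\,d\nu'\Big)-\log\E e^{f(Y)+\lambda(Z-u)_+}.
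\]
It satisfies $\E e^{n\Phi(\Xi_n)}=1$. As $u\to\infty$,
\[
\Phi(\nu,s)\to\int f\,d\nu-\log\int e^fd\mu+\lambda w.
\]
So we can choose $f,\lambda,u$ with $\Phi(\nu,s)>b$. By Markov's inequality, $U=\{\Phi>b\}$ is the required neighborhood.

\medskip
\emph{Lower bound.} Assume $\supp\mu=\X$. We show that
\[
\ell:=\liminf_n\tfrac1n\log\P(\Lce_n\ge\eps)\ge-I(\eps')\qquad\text{for every }\eps'>\eps.
\]
This suffices, because the monotone function $I$ has at most countably many discontinuities.

Let $\nu$ have a finite $p$th moment and $H(\nu|\mu)<\infty$. The data processing inequality gives
\[
nH(\nu|\mu)\ge-\nu^{\otimes n}(E_n)\log\mu^{\otimes n}(E_n)-\log2
\]
for Borel sets $E_n\subseteq\X^n$. Therefore
\begin{equation}\label{e:com}
\nu^{\otimes n}(E_n)\to1\quad\text{implies}\quad\liminf_n\tfrac1n\log\mu^{\otimes n}(E_n)\ge-H(\nu|\mu).
\end{equation}
Let $E_n(\nu)$ consist of the samples whose empirical measure and empirical $p$th moment are within $\eta_n$ of those of $\nu$. Here $\eta_n\to0$ so slowly that $\nu^{\otimes n}(E_n(\nu))\to1$. Along any sequence of such samples, $\bar\mu_n\Rightarrow\nu$ with $g=0$.

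First let $\alpha<\infty$ and $A>\Delta_k(\nu)$. Suppose that $(Y_1,\dots,Y_{n-1})\in E_{n-1}(\nu)$ and $Z_n>An$. Lemmas \ref{l:gap} and \ref{l:out} give $\Lce_n\ge\eps$ for large $n$. So $\ell\ge-H(\nu|\mu)-\alpha A$, and hence $\ell\ge-J$.

Next suppose that some $S\in C(\nu,k)$ has $\Lce_\mu(S)>\eps$. We show that $\ell\ge-H(\nu|\mu)$, which gives $\ell\ge-c(\eps')$.

If $\#S<k$, then $\Delta_k(\nu)=0$, so $\#\supp\nu<k$ by Lemma \ref{l:gap}. Optimality then forces $S\supseteq\supp\nu$. Thus $S\in C_n$ for every sample from $\supp\nu$, and \eqref{e:com} applies.

If $\#S=k$, choose $\eta>0$ such that $(k+1)\eta<\Lce_\mu(S)-\eps$ and the points of $S$ are more than $2(k+1)\eta$ apart. For $0<\theta<1$, put
\[
\sigma=\frac1k\sum_{x\in S}\mu(\,\cdot\mid B_\eta(x)),\qquad\nu_\theta=(1-\theta)\nu+\theta\sigma.
\]
Since $S$ is optimal for $\nu$, every $S'\in C(\nu_\theta,k)$ satisfies
\[
\int d^p(y,S')\,d\sigma\le\int d^p(y,S)\,d\sigma\le\eta^p.
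\]
Hence $d(x,S')\le(k+1)\eta$ for all $x\in S$. By the separation and $\#S'\le k$, it follows that $\dH(S,S')\le(k+1)\eta$. So $\Lce_\mu$ is bounded below on $C(\nu_\theta,k)$ by a constant larger than $\eps$.

By Proposition \ref{p:main}(iv), $\Lce_n\ge\eps$ on $E_n(\nu_\theta)$ for large $n$. Now \eqref{e:com} and convexity of $H$ give
\[
\ell\ge-(1-\theta)H(\nu|\mu)-\theta H(\sigma|\mu).
\]
Since $\sigma$ has a bounded density with respect to $\mu$, we may let $\theta\to0$.

\medskip
\emph{The Euclidean case.} We must show that $c(\eps)\le J$ when $\alpha<\infty$. Fix $\nu$ and $A>\Delta_k(\nu)$. The shell $\{t<|y|\le2t\}$ has mass $e^{-(\alpha+o(1))t^p}$, and it is covered by polynomially many unit balls centered in it. So there are points $y_t$ with $|y_t|>t$ and $\mu(B_1(y_t))\ge e^{-(\alpha+o(1))t^p}$. Put
\[
\tilde\nu_t=(1-At^{-p})\,\nu+At^{-p}\,\mu(\,\cdot\mid B_1(y_t)).
\]
By convexity, $H(\tilde\nu_t|\mu)\le H(\nu|\mu)+\alpha A+o(1)$. By Lemmas \ref{l:gap} and \ref{l:out}, for large $t$ every member of $C(\tilde\nu_t,k)$ has $\Lce_\mu\ge\eps$. Thus $c(\eps)\le H(\nu|\mu)+\alpha A$. Taking the infimum over $A$ and $\nu$ completes the proof.
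\end{proof}

\end{document}
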